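# A short proof of the uniform asymptotics of Bessel functions of high rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi proved an asymptotic expansion for the Bessel functions in the Voronoï formula for $\mathrm{GL}_n$. It holds in a sector of opening $2\pi+2\pi/n$, with an error of optimal size in the index. We give a short proof that uses one Picard iteration, one Laplace integral and the functional equation of the gamma function. The resulting bound is stronger: it needs no lower bound on the argument and is explicit in the number of terms. We deduce Qi's connection formulae and his asymptotics for the real and complex Bessel kernels.

## 1. Introduction

### Notation

Fix $n\ge2$; rank one is the exponential function. Let $\mathbb U$ be the Riemann surface of the logarithm. In $\mathbb U$ we read $\pm i=e^{\pm\pi i/2}$, $-1=e^{\pi i}$ and $\omega=e^{2\pi i/n}$. Put
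$$h=\frac{n-1}2,\qquad \kappa=\frac{(2\pi)^h}{\sqrt n},\qquad e(x)=e^{2\pi ix},\qquad \mathbb L=\Big\{\lambda\in\mathbb C^n:\sum_l\lambda_l=0\Big\},$$
$$\mathfrak C=1+\max_l|\lambda_l|,\qquad \mathfrak R=\max_l|\Re\lambda_l|,\qquad \mathfrak I=\max_l|\Im\lambda_l|.$$
Fix $0<\vartheta<\pi/2$. The letter $c$ denotes positive constants that depend only on $n$ and $\vartheta$ and may change at each occurrence.

The basic function is Meijer's $G^{n,0}_{0,n}$, in the form
$$K(w;\lambda)=\frac1{2\pi i}\int\prod_{l=1}^n\Gamma(s-\lambda_l)\,w^{-ns}\,ds,\qquad w\in\mathbb U,\ \lambda\in\mathbb C^n. \tag{1}$$
The contour is a loop from $-\infty$ that encircles all the poles counterclockwise.

We use the standard facts that underlie such definitions [L, Ch. V]. The loop integrals converge locally uniformly in all variables and equal the sums of their residues. The loop may be opened into a contour with vertical ends on which the integral converges absolutely. These facts follow from Stirling's formula and involve no estimate for large $w$ or $\lambda$.

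Let $\varsigma\in\{\pm1\}^n$ have $d$ entries equal to $-1$. Qi's Bessel function $J(z;\varsigma,\lambda)$ is defined by inserting $\prod_l e(\varsigma_l(s-\lambda_l)/4)$ into (1). Thus
$$J(z;\varsigma,\lambda)=e^{-\pi i\,\varsigma\cdot\lambda/2}\,K\big(e^{\pi i(d/n-1/2)}z;\lambda\big). \tag{2}$$
The two constant sign vectors give the functions $H^\pm(z;\lambda)=K(\mp iz;\lambda)$. In factored form, Qi's two Bessel equations are
$$\prod_{l=1}^n\Big(z\frac d{dz}+n\lambda_l\Big)u=\epsilon\,(inz)^n\,u,\qquad \epsilon=\pm1. \tag{3}$$

### The theorem

The central result of Qi's memoir is the following [Q, Theorems 11.24 and 12.1].

**Theorem A (Qi).** *Let $\lambda\in\mathbb L$, and let $\xi\in\mathbb U$ lie over an $n$-th root of $\epsilon$. On any open subsector of $|\arg(-i\xi z)|<\pi/n$, exactly one solution $J(z;\lambda;\xi)$ of (3) is asymptotic to $e^{in\xi z}z^{-h}$. For $|\arg(-i\xi z)|\le\pi+\pi/n-\vartheta$ and $|z|\gg_{M,\vartheta,n}\mathfrak C^2$, it satisfies*
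$$J(z;\lambda;\xi)=e^{in\xi z}z^{-h}\Big(\sum_{m<M}B_m(\lambda)(i\xi z)^{-m}+O_{M,\vartheta,n}\big(\mathfrak C^{2M}|z|^{-M}\big)\Big),$$
*and this expansion may be differentiated. Here $B_m$ is a symmetric polynomial of degree $2m$, and $B_0=1$. Moreover,*
$$H^\pm(z;\lambda)=n^{-1/2}(\pm2\pi i)^h\,J(z;\lambda;\pm1).$$

We prove a stronger estimate. For $\lambda\in\mathbb L$, define $F$ by
$$K(w;\lambda)=\kappa\,w^{-h}e^{-nw}F(w;\lambda).$$

**Theorem 1.** *There are symmetric polynomials $B_m$ on $\mathbb L$, with rational coefficients and top-degree part $(-\frac12\sum\lambda_l^2)^m/m!$, such that*
$$\bigg|\frac{d^j}{dw^j}\Big(F(w;\lambda)-\sum_{m<M}\frac{B_m(\lambda)}{(-w)^m}\Big)\bigg|\le \frac{c^{M+j+1}M!\,j!}{|w|^j}\Big(\frac{\mathfrak C^2}{|w|}\Big)^M\exp\Big(\frac{c\,\mathfrak C^2}{|w|}\Big)$$
*for all integers $M,j\ge0$, all $\lambda\in\mathbb L$, and all $w$ with $|\arg w|\le\pi+\pi/n-\vartheta$.*

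### Previous work

For fixed $\lambda$, the expansion of $K$ in this sector is due to Barnes [B]. Meijer [M] and Fields [F] developed the connection formulae for $G$-functions. Guzzetti [G] and Tarasov–Varchenko [TV] study the same equation as the quantum differential equation of projective space, and obtain asymptotics for fixed parameters by steepest descent. Ren and Ye [RY] give the expansion of the Voronoï transform for a fixed form.

Uniformity in $\lambda$ is due to Qi, and I know of no other proof of it. His argument occupies §§7–12 of [Q] and has four parts.

1. He regularises a divergent $(n-1)$-fold oscillatory integral and identifies it with (2).
2. He applies Hörmander's stationary phase theorem to it.
3. He builds formal solutions of (3), invokes the existence and uniqueness theory at an irregular singular point, and matches the result with part 2.
4. For each $M$, he bounds the error by successive approximation along $n$ contours.

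Quoting Barnes could replace the first two parts, but it would leave the other two.

### What is new

The whole proof of Theorem 1 is §2. It uses no multiple integral, no stationary phase, no general theory of irregular singularities, and no previously known asymptotic for $K$.

The new ingredient is Lemma 2. A weighted norm shows that the Borel transform of $F$ is bounded by a constant times $\exp(c\mathfrak C\sqrt{|t|})$. This one bound gives existence, the full sector and the uniform error, for every $M$ at once. Theorem 1 also removes the restriction $|w|\gg\mathfrak C^2$. As a consequence, the functions (2) with mixed signs decay exponentially from $x\gg\mathfrak C$ on, where Qi requires $x\gg\mathfrak C^2$.

Several tools are classical. Solving such systems by Laplace integrals goes back to Poincaré and Birkhoff; see [BJL]. A cyclic first-order form of the equation appears in [TV, §3]. Step 3 below adapts the usual characterisation of $\Gamma$ by its functional equation and growth.

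Section 3 deduces Theorem A and the connection formulae. Sections 4 and 5 treat the real and complex kernels. Section 5 follows Qi's plan, with a classical Bezoutian in place of his matrix computation. No lemma of [Q] is assumed. The memoir's other subjects (Hankel transforms, oscillatory integral representations and representation theory) are not needed and are not reproved.

## 2. Proof of Theorem 1

Give $\mathbb C^n$ the norm $|v|^2=\frac1n\sum|v_j|^2$, and let $\mathbf 1=(1,\dots,1)$. Let $P$ be the cyclic shift $(Pv)_j=v_{j+1}$, with indices modulo $n$. It is unitary, with simple eigenvalues $1,\omega,\dots,\omega^{n-1}$. Let $E$ be the orthogonal projection onto $\mathbb C\mathbf 1$, and let $E'=1-E$. Put
$$V=\operatorname{diag}(n\lambda_j+j-1-h)_{j=1}^n.$$
Then $\|V\|\le n\mathfrak C$. Since $V$ is diagonal with trace zero,
$$EVE=0. \tag{4}$$

### Step 1. The Borel transform

Consider the star-shaped domain
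$$D=\{|t|<1/n\}\cup\{t\ne0:\ |\arg t|<\pi/2+\pi/n-\vartheta/3\}.$$

**Lemma 2.** *There is a holomorphic function $g:D\to\mathbb C^n$ with*
$$(t+1-P)g'=Vg,\qquad g(0)=\mathbf 1,\qquad |g(t)|\le\exp\big(c\mathfrak C\sqrt{|t|}\big). \tag{5}$$

*Proof.* The points
$$\omega^k-1=2\sin(\pi k/n)\,e^{i(\pi/2+\pi k/n)},\qquad 1\le k<n,$$
lie outside the closure of $D$. Hence $(t+1-P)^{-1}=E/t+R(t)$, where $R=E'RE'$ is holomorphic on $D$ and $\|R(t)\|\le c/(1+|t|)$. By (4), the equation to be solved is
$$g'=Ag,\qquad A(t)=t^{-1}EVE'+R(t)V.$$

For $r>0$ define the norm
$$|v|_r=|Ev|+r^{-1/2}|E'v|.$$
It is nonincreasing in $r$, and $|v|\le\max(1,\sqrt r)\,|v|_r$. For $t\in D$ with $|t|=r$,
$$|A(t)v|_r\le\|V\|\Big(\frac{|E'v|}r+\frac{c\,|v|}{\sqrt r\,(1+r)}\Big)\le\frac b{\sqrt r}\,|v|_r,\qquad b=c\mathfrak C. \tag{6}$$

Put $\phi_0=\mathbf 1$ and $\phi_{k+1}(t)=\int_0^tA(\tau)\phi_k(\tau)\,d\tau$. Each integrand is holomorphic on $D$, including at $0$, because $E'\phi_k(0)=0$. Integrating along the segment $[0,t]$, we obtain from (6) and monotonicity, by induction,
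$$|\phi_{k+1}(t)|_{|t|}\le\int_0^{|t|}\frac b{\sqrt r}\,\frac{(2b\sqrt r)^k}{k!}\,dr=\frac{(2b\sqrt{|t|})^{k+1}}{(k+1)!}.$$
So $g=\sum_k\phi_k$ converges locally uniformly and solves $g'=Ag$. It satisfies $|g(t)|\le\max(1,\sqrt{|t|})\,e^{2b\sqrt{|t|}}\le e^{(2b+1)\sqrt{|t|}}$. ∎

### Step 2. The Laplace integral

Define
$$f(w)=nw\int_0^{\infty e^{i\alpha}}e^{-nwt}g(t)\,dt, \tag{7}$$
where $|\alpha|<\pi/2+\pi/n-\vartheta/3$ and $|\alpha+\arg w|<\pi/2$. By (5) and Cauchy's theorem, the choice of $\alpha$ does not matter. Thus $f$ is holomorphic on a neighbourhood of the sector in Theorem 1.

Write $g=\sum\gamma_mt^m$ near $0$, and put $\rho=1/(2n\mathfrak C^2)$. On $|t|\le\rho$ we have $|g|\le c$, so $|\gamma_m|\le c\rho^{-m}$. It follows that
$$\Big|g(t)-\sum_{m<M}\gamma_mt^m\Big|\le c\,(2|t|/\rho)^M\exp\big(c\mathfrak C\sqrt{|t|}\big),\qquad t\in D. \tag{8}$$
Indeed, for $|t|\le\rho/2$ sum the tail of the series. For $|t|>\rho/2$ bound $g$ and the $M$ terms separately.

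If $|\arg w|\le\pi+\pi/n-\vartheta$, we may choose $\alpha$ with $|\alpha+\arg w|\le\pi/2-\vartheta/2$. Put $\eta=\sin(\vartheta/2)$. On the ray of integration,
$$\Re(nwt)\ge2\eta|wt|,\qquad c\mathfrak C\sqrt{|t|}\le\eta|wt|+\frac{c^2\mathfrak C^2}{4\eta|w|}.$$
Inserting (8) in (7) therefore gives
$$\Big|f(w)-\sum_{m<M}\frac{m!\,\gamma_m}{(nw)^m}\Big|\le c^{M+1}M!\,\Big(\frac{\mathfrak C^2}{|w|}\Big)^M\exp\Big(\frac{c\,\mathfrak C^2}{|w|}\Big). \tag{9}$$

### Step 3. The first coordinate of $f$ is $F$

In this step $\lambda$ is fixed, $w>0$, and $\theta=w\,d/dw$. We have $f(w)=\int_0^\infty e^{-u}g(u/nw)\,du$. So the transform (7) sends $tg'$ to $-\theta f$. By integration by parts, it sends $g'$ to $nw(f-\mathbf 1)$. Since $(1-P)\mathbf 1=0$, equation (5) becomes
$$\theta f=nw(1-P)f-Vf. \tag{10}$$
On $(0,1]$ this gives $|\theta f|\le a|f|$ for some $a\ge1$, so $f=O(w^{-a})$ there by Gronwall's inequality. Together with (9), this yields
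$$f(w)=\mathbf 1+O_\lambda(w^{-1}+w^{-a}),\qquad w>0. \tag{11}$$

Put $y_j=\kappa\,w^{j-1-h}e^{-nw}f_j$ for $1\le j\le n+1$, where $f_{n+1}=f_1$. Then (10) reads
$$(\theta+n\lambda_j)y_j=-n\,y_{j+1}\quad(1\le j\le n),\qquad y_{n+1}=w^ny_1. \tag{12}$$
The Mellin transforms $Y_j(s)=n\int_0^\infty y_j(w)w^{ns-1}dw$ are holomorphic for large $\Re s$. By (12) they satisfy
$$Y_{j+1}(s)=(s-\lambda_j)Y_j(s),\qquad Y_{n+1}(s)=Y_1(s+1).$$
Hence the quotient $Y_1(s)/\prod_l\Gamma(s-\lambda_l)$ has period $1$.

As $s\to+\infty$ through real values, (11) and Gauss's multiplication formula give
$$Y_1(s)\sim\kappa\,n^{1+h-ns}\,\Gamma(ns-h)=\prod_{k=0}^{n-1}\Gamma\Big(s+\frac{k-h}n\Big)\sim\prod_l\Gamma(s-\lambda_l).$$
The last step holds because $\Gamma(s+x)\sim s^x\Gamma(s)$ and both sets of shifts sum to zero.

The periodic quotient thus tends to $1$. So it equals $1$ for large real $s$, and hence in a right half-plane. Mellin inversion gives $y_1=K$, that is, $f_1=F$ for $w>0$. By analytic continuation this holds throughout the sector.

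Now (9) is the bound of Theorem 1 for $j=0$, with
$$B_m=(-n)^{-m}m!\,(\gamma_m)_1.$$
For general $j$, use this bound with $\vartheta/2$ in place of $\vartheta$, and apply Cauchy's estimate on the disc of radius $|w|\sin(\vartheta/2)$ about $w$.

### Step 4. The coefficients

Equation (5) gives $(m+1)(1-P)\gamma_{m+1}=(V-m)\gamma_m$. Apply $R(0)$ to this relation, and apply $E$ to the next one:
$$E'\gamma_{m+1}=\frac{R(0)(V-m)\gamma_m}{m+1},\qquad E\gamma_{m+1}=\frac{EVE'\gamma_{m+1}}{m+1}.$$
By induction, $\gamma_m$ is a polynomial in $\lambda$ with rational coefficients, with $\deg E'\gamma_m\le2m-1$ and $\deg E\gamma_m\le2m$.

Since $P^{\mathsf T}=P^{-1}$ and $\frac1{1-x}+\frac1{1-x^{-1}}=1$, we have $R(0)+R(0)^{\mathsf T}=E'$. So passing from $\gamma_m$ to $\gamma_{m+1}$ multiplies the top-degree part by
$$\frac{n\,\lambda^{\mathsf T}R(0)\lambda}{(m+1)^2}=\frac{n\sum\lambda_l^2}{2(m+1)^2}.$$
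This gives the stated top-degree part of $B_m$. Finally, $B_m$ is symmetric because $K$ is symmetric in $\lambda$ and asymptotic coefficients are unique. Theorem 1 is proved. ∎

For example, the recursion gives $B_1=\frac{n^2-1}{24n}-\frac12\sum\lambda_l^2$. Since $B_M$ has degree exactly $2M$, the power $\mathfrak C^{2M}$ cannot be lowered.

## 3. Theorem A and the connection formulae

*Proof of Theorem A.* By (12), $K$ solves
$$\prod_l(\theta+n\lambda_l)y=(-nw)^ny,$$
and so does every $K(\omega^kw;\lambda)$.

Take a ray $\arg w=\alpha$ with $0<|\alpha|<\pi/n$, and the $n$ integers $k$ with $-\pi<\alpha+2\pi k/n\le\pi$. By Theorem 1, as $w\to\infty$ on this ray,
$$|K(\omega^kw;\lambda)|\sim\kappa|w|^{-h}\exp\big(-n|w|\cos(\alpha+2\pi k/n)\big).$$
These cosines are distinct, and the largest has $k=0$. So the $n$ solutions form a basis, and $K$ is the only solution asymptotic to $\kappa w^{-h}e^{-nw}$ on the ray.

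The substitution $w=-i\xi z$ turns the equation into (3). Hence the required solution exists, is unique, and equals
$$J(z;\lambda;\xi)=\kappa^{-1}(-i\xi)^hK(-i\xi z;\lambda)=e^{in\xi z}z^{-h}F(-i\xi z;\lambda). \tag{13}$$
Theorem 1 gives its expansion, with derivatives, for all $|z|\ge\mathfrak C^2$. Taking $\xi=\pm1$ in (13) gives the identity for $H^\pm$. ∎

For the connection formulae, let $\lambda\in\mathbb C^n$ and put
$$I_l(w;\lambda)=\sum_{\alpha\ge0}\frac{(-1)^{n\alpha}w^{n(\alpha-\lambda_l)}}{\prod_k\Gamma(1+\alpha+\lambda_k-\lambda_l)},\qquad x_l=e^{-2\pi i\lambda_l},\qquad \Pi(x)=\prod_l(x-x_l).$$
Qi's Bessel functions of the first kind are $J_l(z;\xi^n,\lambda)=(-i\xi)^{n\lambda_l}I_l(-i\xi z;\lambda)$.

Call $\lambda$ *generic* if the $x_l$ are distinct. In that case put $S_l(\lambda)=1/\prod_{k\ne l}\sin\pi(\lambda_l-\lambda_k)$. Apply $\Gamma(u)=\pi/(\sin(\pi u)\Gamma(1-u))$ in (1) and sum the residues at $s=\lambda_l-\alpha$. Since $I_l(\omega w;\lambda)=x_lI_l(w;\lambda)$, we get
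$$K(\omega^jw;\lambda)=\pi^{n-1}\sum_lx_l^{\,j}\,S_l(\lambda)\,I_l(w;\lambda),\qquad j\in\mathbb Z. \tag{14}$$
From $x_l-x_k=-2i\,e^{-\pi i(\lambda_l+\lambda_k)}\sin\pi(\lambda_l-\lambda_k)$ we have
$$\Pi'(x_l)\,S_l(\lambda)=(-2i)^{n-1}e^{-\pi i((n-2)\lambda_l+\sum_k\lambda_k)}. \tag{15}$$
Write $\Pi(x)/(x-x_l)=\sum_{j=0}^{n-1}a_{lj}x^j$. Multiplying (14) by $a_{lj}$ and summing over $j$ gives
$$I_l(w;\lambda)=(-2\pi i)^{1-n}e^{\pi i((n-2)\lambda_l+\sum_k\lambda_k)}\sum_{j=0}^{n-1}a_{lj}\,K(\omega^jw;\lambda). \tag{16}$$
By continuity, (16) holds for all $\lambda$, and (14) holds as a limit. With (2) and (13), these are the connection formulae of [Q, §12].

## 4. The real kernel

Let $\lambda\in\mathbb L$, and suppose that $\varsigma$ has mixed signs, so that $0<d<n$. Formula (2) and Theorem 1 with $M=0$ give, for $x\ge1$,
$$J^{(j)}(x;\varsigma,\lambda)\ll_{n,j}x^{-h}\,\big|e^{-\pi i\varsigma\cdot\lambda/2}\big|\exp\Big(-nx\sin\frac{\pi d}n+\frac{c\,\mathfrak C^2}x\Big).$$
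Put $d^*=\min(d,n-d)$. Since $\sum\lambda_l=0$, we have $|e^{-\pi i\varsigma\cdot\lambda/2}|\le e^{\pi d^*\mathfrak I}$.

Let $x\ge c_1\mathfrak C$, with $c_1=c_1(n)$ large. Then $\pi d^*\mathfrak I-nx\sin(\pi d^*/n)$ is largest at $d^*=1$. Since $n\sin(\pi/n)\ge2$,
$$J^{(j)}(x;\varsigma,\lambda)\ll_{n,j}x^{-h}\exp\Big(\pi\mathfrak I-nx\sin\frac\pi n+\frac{c\,\mathfrak C^2}x\Big)\le e^{-x}. \tag{17}$$

For $\delta\in\{0,1\}^n$ and $\epsilon=\pm1$, the Bessel kernel of $\mathrm{GL}_n(\mathbb R)$ is
$$J_{(\lambda,\delta)}(\epsilon x^n)=\sum_{\varsigma_1\cdots\varsigma_n=\epsilon}\ \prod_l\varsigma_l^{\delta_l}\cdot J(2\pi x;\varsigma,\lambda).$$
This is its Mellin–Barnes definition, with each sine and cosine written as a sum of exponentials. Separating the constant sign vectors and applying (17) to the rest proves the following.

**Corollary 3.** *For $x>0$,*
$$J_{(\lambda,\delta)}(\epsilon x^n)=\sum_{\pm:\ (\pm1)^n=\epsilon}\frac{(\pm1)^{\sum\delta_l}\,e\big(\pm(nx+\frac{n-1}8)\big)}{\sqrt n\,x^h}\,F(\mp2\pi ix;\lambda)+\mathcal E(x).$$
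*Here $F$ has the expansion of Theorem 1, and for $x\ge c_1\mathfrak C$,*
$$\mathcal E(x)\ll_nx^{-h}\exp\big(\pi\mathfrak I-2\pi n\sin(\pi/n)\,x+c\,\mathfrak C^2/x\big).$$

Qi also states weaker bounds in the range $\mathfrak C\le x\le\mathfrak C^2$, with constants depending on $\mathfrak R$. To recover these we need only one more estimate.

**Lemma 4.** *For $\lambda\in\mathbb L$, every $\varsigma$ and $x\ge\mathfrak C/2$, we have $J^{(j)}(x;\varsigma,\lambda)\ll_{\mathfrak R,n,j}1$.*

*Proof.* In the defining integral, use the vertical segment $\Re s=\mathfrak R+1$, $|\Im s|\le4x$, joined horizontally to the half-lines $\Re s=-j-1$, $|\Im s|\ge4x$. For $u=s-\lambda_l$ on this contour, Stirling's formula gives
$$|\Gamma(u)e(\pm u/4)|\ll(1+|\Im u|)^{\Re u-1/2}.$$
On the central segment the exponent is positive and $1+|\Im u|\ll x$. Elsewhere $|\Im u|\asymp|\Im s|$.

Hence the integrand, differentiated $j$ times in $x$, is $O(x^{-n/2})$ on the three finite sides. On the half-lines it is $O(x^{-n/2}(x/|\Im s|)^2)$. The integral is therefore $O(x^{1-n/2})=O(1)$. ∎

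Consequently, for all $x\ge\mathfrak C/2$,
$$F(\mp ix;\lambda)=\sum_{m<M}B_m(\lambda)(\pm ix)^{-m}+O_{\mathfrak R,M,n}\big(\mathfrak C^{2M}x^{h-M}\big).$$
For $x\ge\mathfrak C^2$ this follows from Theorem 1. For $x\le\mathfrak C^2$, Lemma 4 and $B_m\ll\mathfrak C^{2m}$ show that every term is within the stated error. Derivatives are treated in the same way.

Similarly, Lemma 4 and (17) give $J^{(j)}(x;\varsigma,\lambda)\ll_{\mathfrak R,M,n,j}(\mathfrak C/x)^M$ for mixed signs and $x\ge\mathfrak C/2$. Together these results give [Q, Theorems 9.6, 9.11 and 14.1, and §13].

## 5. The complex kernel

Let $\mu\in\mathbb L$ and $\mathbf m\in\mathbb Z^n$, and write $[Z]=Z/|Z|$. The Bessel kernel of $\mathrm{GL}_n(\mathbb C)$ is
$$J_{(\mu,\mathbf m)}(Z)=\frac1{2\pi}\sum_{k\in\mathbb Z}\frac{[Z]^k}{2\pi i}\int\prod_lG_{m_l+k}(s-\mu_l)\,|Z|^{-2s}ds, \tag{18}$$
where the contours are loops and
$$G_m(s)=i^{|m|}(2\pi)^{1-2s}\frac{\Gamma(s+|m|/2)}{\Gamma(1-s+|m|/2)}.$$
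The convergence of the series will come out of the proof.

Put $N=\sum m_l$ and $\lambda^\pm=\mu\pm\mathbf m/2$. Both $\lambda^+$ and $\lambda^-$ give the same numbers $x_l$, and so the same polynomial $\Pi(x)=\sum_{d=0}^np_dx^d$. For $z\in\mathbb U$, put $w=-2\pi iz$ and $w'=-2\pi i\bar z$, where $\arg\bar z=-\arg z$.

**Proposition 5** (equivalent to [Q, Theorems 15.1 and 15.4])**.** *If the $x_l$ are distinct, then*
$$J_{(\mu,\mathbf m)}(z^n)=(2\pi^2)^{n-1}i^{-N}\sum_le^{-\pi in\lambda_l^-}S_l(\lambda^+)\,I_l(w;\lambda^+)\,I_l(w';\lambda^-). \tag{19}$$
*For every $\mu\in\mathbb L$ and every integer $0\le r\le n$,*
$$J_{(\mu,\mathbf m)}(z^n)=(-1)^Ni^{n-1}\Big(\sum_{r\le j<d\le n}-\sum_{0\le d\le j<r}\Big)\,p_d\,K(\omega^jw;\lambda^+)\,K(\omega^{d-j}w';\lambda^-). \tag{20}$$

*Proof.* Assume first that the $x_l$ are distinct. For either sign of $m$, the reflection formula gives
$$G_m(s)=\frac{\pi\,i^{-m}(2\pi)^{1-2s}}{\sin\pi(s-m/2)\ \Gamma(1-s+m/2)\,\Gamma(1-s-m/2)}.$$
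Put $Z=z^n$, $u=s-k/2$ and $v=s+k/2$. Then $[Z]^k$ times the integrand in (18) equals
$$\frac{(2\pi^2)^n\,i^{-N}\,w^{-nu}\,(e^{\pi i}w')^{-nv}}{\prod_l\sin\pi(u-\lambda_l^+)\,\Gamma(1-u+\lambda_l^+)\,\Gamma(1-v+\lambda_l^-)}.$$
Its poles are at $u=\lambda_l^+-\alpha$, $v=\lambda_l^--\beta$, where $\alpha,\beta\ge0$ are integers with $k=\alpha-\beta-m_l$. As $k$ varies, each pair $(\alpha,\beta)$ occurs once for each $l$. So the sum of all the residues converges absolutely and factors as in (19).

Write $K_l(w;\lambda)=\pi^{n-1}S_l(\lambda)I_l(w;\lambda)$. By (15) applied to $\lambda^-$, formula (19) becomes
$$J_{(\mu,\mathbf m)}(z^n)=(-1)^Ni^{n-1}\sum_lx_l\Pi'(x_l)\,K_l(w;\lambda^+)\,K_l(w';\lambda^-).$$
Now consider the Bezoutian
$$Q(x,y)=x^ry\,\frac{x^{-r}\Pi(x)-y^{-r}\Pi(y)}{x-y}=\Big(\sum_{r\le j<d\le n}-\sum_{0\le d\le j<r}\Big)p_d\,x^jy^{d-j}.$$
The first expression shows that $Q(x_l,x_k)=0$ for $l\ne k$, and that $Q(x_l,x_l)=x_l\Pi'(x_l)$. Hence the last sum over $l$ equals
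$$\sum_{l,k}Q(x_l,x_k)\,K_l(w;\lambda^+)\,K_k(w';\lambda^-).$$
Insert the second expression for $Q$ and apply (14). This proves (20) in the generic case.

The right side of (20) is smooth in $(z,\mu)$. For generic $\mu$ it is invariant under $z\mapsto\omega z$, and its Fourier series in $\arg z^n$ is (18). Both properties extend to all $\mu$ by continuity, one Fourier coefficient at a time. So (18) is always the Fourier series of this smooth function, and converges to it. ∎

From now on let $r=\lceil n/2\rceil$ and $0<\vartheta<\pi/n$. Put
$$\nu^\pm=\lambda^\pm\mp\frac N{2n}\mathbf 1\in\mathbb L,\qquad \mathfrak C=1+\max_{l,\pm}|\nu_l^\pm|,\qquad \mathfrak I=\max_l|\Im\mu_l|.$$

**Theorem 6** ([Q, Theorems 16.6 and 16.7])**.** *Suppose that $|z|\ge c\,\mathfrak C^2$, with $c$ large enough, and that*
$$\Big|\arg z+\frac{\pi(r-1)}n\Big|\le\frac\pi2-\frac{\pi(r-2)}n-\vartheta. \tag{21}$$
*Then*
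$$J_{(\mu,\mathbf m)}(z^n)=\sum_{\xi^n=1}\frac{e\big(n(\xi z+\overline{\xi z})\big)}{n\,|z|^{n-1}[\xi z]^N}\,W_\xi(z)+\mathcal E(z),$$
*where, for every $M$,*
$$W_\xi(z)=\sum_{\alpha+\beta<M}\frac{B_\alpha(\nu^+)B_\beta(\nu^-)}{(2\pi i\,\xi z)^\alpha\,(2\pi i\,\overline{\xi z})^\beta}+O_{M,\vartheta,n}\big(\mathfrak C^{2M}|z|^{-M}\big),$$
$$\mathcal E(z)\ll_{\vartheta,n}|z|^{1-n}\exp\big(2\pi\mathfrak I-4\pi n\sin(\pi/n)\sin\vartheta\cdot|z|\big).$$
*If $n=2$, then $\mathcal E=0$.*

*Proof.* In the term $(j,d)$ of (20), put $w_1=\omega^jw$ and $w_2=\omega^{d-j}w'$. Their arguments are
$$\frac{\pi d}n-\frac\pi2\pm\chi,\qquad \chi=\arg z+\frac{\pi(2j-d)}n.$$
Every term has $|2j+1-d-r|\le|d-r|-1$. This is at most $r-1$, and at most $r-2$ when $0<d<n$. By (21), we always have $|\chi|\le\pi/2+\pi/n-\vartheta$, and $|\chi|\le\pi/2-\vartheta$ when $0<d<n$. In particular, $w_1$ and $w_2$ lie in the sector of Theorem 1.

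Shifting $s$ in (1) gives $K(w;\lambda^\pm)=w^{\mp N/2}K(w;\nu^\pm)$. Therefore
$$K(w_1;\lambda^+)K(w_2;\lambda^-)=\frac{e^{\pi ih(1-2d/n)-iN\chi}}{n\,|z|^{n-1}}\,e^{-n(w_1+w_2)}\,F(w_1;\nu^+)F(w_2;\nu^-).$$

The terms with $d=0$ or $d=n$ contain each root of unity $\xi=\omega^j$, $0\le j<n$, exactly once. For $d=0$ we have $p_0=(-1)^{n+N}$ and $e^{i\chi}=[\xi z]$. For $d=n$ we have $p_n=1$ and $e^{i\chi}=-[\xi z]$. These terms give the stated main sum, with $W_\xi=F(w_1;\nu^+)F(w_2;\nu^-)$. Theorem 1 gives the expansion of $W_\xi$.

For $0<d<n$, put $d^*=\min(d,n-d)$. Since $|x_l|=e^{2\pi\Im\mu_l}$ and $|\prod x_l|=1$, we have $|p_d|\le\binom nd e^{2\pi d^*\mathfrak I}$. Also,
$$\Re(w_1+w_2)=4\pi|z|\sin(\pi d/n)\cos\chi\ge4\pi|z|\sin(\pi d^*/n)\sin\vartheta.$$
Both factors $F$ are $O(1)$. As in (17), the resulting exponent is largest at $d^*=1$, which gives the bound for $\mathcal E$. When $n=2$ there are no such terms. ∎

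For $\vartheta=\pi/(2n)$, the sector (21) has opening at least $2\pi/n$. Both the kernel and the truncated main sum are invariant under $z\mapsto\omega z$. The expansion therefore holds for every $\arg z$, with total error $O_{M,n}(\mathfrak C^{2M}|z|^{1-n-M})$.
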